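\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGU}{PGU}
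\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{Arithmetic birational automorphism groups of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fano variety $X$ is birationally solid if it is not birational to a Mori
fibre space over a base of positive dimension. I consider the problem of which
groups occur as $\Bir(X)$ for such $X$. Let $D$ be any division algebra that
occurs in the rational group algebra of a finite group. I construct a
birationally solid Fano variety of finite pliability whose full birational
automorphism group is commensurable with the unit group of an order in $D$. In
particular, $\Bir(X)$ can be an infinite group with Kazhdan's property (T). The
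varieties compactify finite quotients of tori, whose character lattices come
from Hermitian curves in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a complex Fano variety. In this paper, this means that $X$ is
projective, $\Q$-factorial and terminal, that $\rho(X)=1$, and that $-K_X$ is
ample. Thus $X$ is a Mori fibre space over a point. There are two basic
questions on its birational geometry:
\begin{enumerate}
\item[1.] Which Mori fibre spaces are birational to $X$?
\item[2.] What is the group $\Bir(X)$ of birational self-maps of $X$?
\end{enumerate}
One says that $X$ is \emph{birationally solid} \cite{AO18} if every Mori fibre
space birational to $X$ is a Fano variety. The number of isomorphism classes of
these is then the \emph{pliability} of $X$ \cite{CM04}.

The Noether--Fano method and the Sarkisov Program \cite{Co95,HM13} approach both
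questions through adjoint divisors on the boundary of the effective cone. For
$\PP^n$ with $n\geq 3$, they show that $\Bir(\PP^n)$ has large free products
among its quotients \cite{BLZ21}. For solid varieties, they sometimes determine
the whole group. In the classical cases, such as general members of the $95$
families of Fano $3$-fold hypersurfaces, $\Bir(X)$ is generated by $\Aut(X)$ and
finitely many involutions, with few relations among them \cite{CPR00,CP06}.

This raises the inverse problem: which groups occur as $\Bir(X)$? A natural test
case is that of infinite groups with Kazhdan's property (T), such as lattices in
simple Lie groups of higher rank. These have no non-trivial decomposition as an
amalgam, and their birational actions are strongly constrained
\cite{CX18,CC19,LU21}. They occur as \emph{subgroups} of Cremona groups, but I
know of no published example of a solid Fano variety for which the
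\emph{whole} group $\Bir(X)$ is of this kind. This paper shows that there are
such varieties.

Call a finite dimensional division algebra $D$ over $\Q$ a \emph{Schur division
algebra} if it is the endomorphism algebra of an irreducible rational
representation of a finite group. Two groups are \emph{commensurable} if they
have isomorphic subgroups of finite index.

\begin{thm}\label{thm:main}
Let $\Lambda$ be an order in a Schur division algebra. There is a unirational,
birationally solid Fano variety $X$ of finite pliability such that $\Bir(X)$ is
commensurable with $\Lambda^\times$.
\end{thm}

\begin{cor}\label{cor:main}
There are birationally solid Fano varieties $X$ of finite pliability for which
$\Bir(X)$ is commensurable with:
\begin{enumerate}
\item[1.] a cocompact lattice in $\SL_3(\C)$, so that $\Bir(X)$ is infinite and
has property {\rm(T)};
\item[2.] the fundamental group of a closed hyperbolic $3$-manifold;
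\item[3.] the fundamental group of a closed hyperbolic surface;
\item[4.] $\Z^r$, for any given $r\geq 0$.
\end{enumerate}
\end{cor}

The varieties are models of quotients $T/W$, where $T=\Spec\C[M]$ is a torus and
$W\subset\GL(M)$ is finite. The normaliser $\mathcal N(W)$ of $W$ in $\GL(M)$ is
an arithmetic group, and it acts on $T/W$. The difficulty is to exclude all
other birational maps.

For example, let $\ell$ be an odd prime and let $W=\Z/\ell$ permute the
coordinates of $T=\mathbb G_m^\ell/\mathbb G_m$ cyclically. Then $T/W$ is
birational to the quotient of $\PP^{\ell-1}$ by a diagonalisable group. It is
rational, and $\Bir(T/W)$ is a Cremona group. Here the character $x_1/x_2$ pairs
to $0$ or $\pm1$ with the whole orbit of a coordinate cocharacter. The next
definition forbids such small pairings.

\begin{dfn}\label{dfn:wide}
Let $M\neq0$ be a lattice with dual $N$, and let $W\subset\SL(M)$ be a finite
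group that contains $-1$. The pair $(M,W)$ is \emph{wide} if:
\begin{enumerate}
\item[(i)] $M_\Q$ is an irreducible $\Q[W]$-module;
\item[(ii)] $\rk(w-1)\geq4$ for all $w\in W\smallsetminus\{1\}$;
\item[(iii)] $\max_{w\in W}|\la wm,u\ra|\geq5$ for all nonzero $m\in M$ and
$u\in N$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:rigid}
Let $(M,W)$ be wide. Every Mori fibre space birational to $T/W$ is a Fano
variety that contains $T/W$ as an open set, and there are finitely many of them
up to isomorphism. Moreover,
\[
\Bir(T/W)=\Aut(T/W)=\bigl(T^W\rtimes\mathcal N(W)\bigr)/W,
\]
where $T^W$ is the finite group of fixed points of $W$ on $T$.
\end{thm}

The closest earlier work is that of Cheltsov, Dubouloz and Kishimoto
\cite{CDK23}. They study the equivariant solidity of toric Fano varieties, for
groups that act irreducibly on $M_\Q$ and contain a large subgroup of $T$. In
Theorem~\ref{thm:rigid} the group contains no translation, and the conclusion is
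about all birational maps of the quotient.

Theorem~\ref{thm:main} does not solve the inverse problem in general. The method
does not produce non-uniform lattices such as $\SL_n(\Z)$ (see
Remark~\ref{rem:reducible}). The varieties $X$ have large dimension, and I do
not claim that their pliability is $1$.

\subsection*{Outline}
Let $\cH$ be a mobile linear system on a nonsingular projective model $Z$ of
$T/W$. On $T$, it is given by Laurent polynomials whose Newton polytope is
$W$-invariant up to translation. I show that the first value of $t$ for which
$K_Z+t\cH$ is effective is determined by the shortest vectors of $N$, for the
norm defined by this polytope. At that value, the effective divisor is the one
given by the invariant volume form of $T$. The reason is that, by (iii), the
rescaled polytope is too small to contain a lattice segment, and this forces
$t\cH$ to have mild singularities along every non-toric valuation.
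Section~\ref{prelim} proves the estimate on singularities, and
Section~\ref{models} deduces Theorem~\ref{thm:rigid}.

Section~\ref{lattices} constructs wide pairs with prescribed endomorphism
algebra. They are tensor products with an absolutely irreducible Euclidean
lattice $L$ such that $L$ and its dual have no short vectors. I take for $L$ the
lattice of maps from a Hermitian curve to a supersingular elliptic curve, and
bound its minimum using the fact that the Hermitian curve is a plane curve.

\section{Preliminary Results}\label{prelim}

Varieties are defined over $\C$, except in Sections~\ref{plane} and
\ref{hermitian}. A \emph{prime divisor over} a variety is a prime divisor on a
normal birational model, identified with its valuation.

\subsection{Divisors over a torus and its quotients}
Let $M$ be a lattice of rank $d$, with dual $N$ and torus $T=\Spec\C[M]$. Write
$x^m$ for the character $m\in M$, and
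$\Omega=d\log x_1\wedge\dots\wedge d\log x_d$ for the invariant volume form. If
$E$ is a prime divisor over $T$, define $u_E\in N$ and $a(E)\in\Z$ by
\[
\la m,u_E\ra=\ord_E x^m,\qquad a(E)=1+\ord_E\Omega .
\]
I use the following standard facts.
\begin{enumerate}
\item[(D1)] A wedge product of $d$ logarithmic differentials has at most a
simple pole along $E$. In particular, $a(E)\geq0$.
\item[(D2)] The number $a(E)$ is the log discrepancy of $E$ with respect to any
nonsingular complete toric variety with its reduced boundary. It vanishes
precisely when $E$ is \emph{toric}. The map $E\mapsto u_E$ is a bijection from
toric divisors to primitive vectors of $N$. For toric $E$, the order of a
Laurent polynomial is the minimum of $\la\cdot,u_E\ra$ on its exponents.
\item[(D3)] The divisor $E$ has a centre on $T$ if and only if $u_E=0$. In that
case, $a(E)=1$ if and only if $E$ is a divisor on $T$.
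\end{enumerate}

Let $W\subset\SL(M)$ be finite. Then $\Omega$ descends to a rational form on
$T/W$, and I set $a(F)=1+\ord_F\Omega\in\Z$ for a prime divisor $F$ over $T/W$.
If $E$ lies above $F$ with ramification index $e$, the Hurwitz formula gives
\begin{equation}\label{eq:hurwitz}
a(E)=e\,a(F).
\end{equation}
When $E$ is the toric divisor of $u\in N$, I write $F=F_u$.

\begin{lem}\label{lem:inertia}
Assume that $\rk(w-1)\geq4$ for all $w\in W\smallsetminus\{1\}$. If $e>1$, then
$a(F)\geq2$.
\end{lem}

\begin{proof}
The inertia group of $E$ is cyclic of order $e$; let $g$ be a generator. There
is a primitive $e$-th root of unity $\zeta$ such that $g(\varphi)/\varphi$ has
residue $\zeta^{\ord_E\varphi}$ along $E$ for every $\varphi\in\C(T)^\times$.

Let $M'=(g-1)M$, of rank $r\geq4$. The characters in $M'$ have constant nonzero
residues along $E$. Hence the restriction of $\ord_E$ to $\C[M']$ is centred at
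a closed point $y$ of $\Spec\C[M']$, and $g$ fixes $y$. The cotangent space at
$y$ is $M'_\C$ as a representation of $g$. Its eigenvalues are
$\zeta^{k_1},\dots,\zeta^{k_r}$ with $0<k_i<e$. They are permuted by complex
conjugation, so that $\sum k_i=re/2$.

Choose local parameters $z_1,\dots,z_r$ at $y$ with $g(z_i)=\zeta^{k_i}z_i$.
Then $\ord_Ez_i$ is positive and congruent to $k_i$ modulo $e$, so it is at
least $k_i$. Up to a unit along $E$, the form $\Omega$ is the product of
$z_1\cdots z_r$ with
\[
d\log z_1\wedge\dots\wedge d\log z_r\wedge
d\log x^{m_{r+1}}\wedge\dots\wedge d\log x^{m_d},
\]
where $m_{r+1},\dots,m_d\in M$ give a basis of $(M/M')_\Q$. By (D1),
$a(E)\geq\sum k_i\geq2e$, and \eqref{eq:hurwitz} concludes.
\end{proof}

\subsection{Singularities of Laurent polynomials}
The next lemma bounds the singularities of a Laurent polynomial by the lattice
geometry of its Newton polytope. Related bounds on multiplicities at a general
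point are given in \cite{AI20}. The proof uses two results. A pair of dense
$F$-pure type is log canonical \cite[Theorem 3.7]{HW02}. If $S$ is a nonsingular
divisor on a nonsingular variety $Z$, and $B\geq0$ is a $\Q$-divisor that has no
component in $S$, then $(Z,S+B)$ is log canonical near $S$ if and only if
$(S,B|_S)$ is log canonical \cite{Ka07}.

\begin{lem}\label{lem:mult}
Let $f\in\C[M]$ be nonzero, with Newton polytope $P$. Let $c>0$ be a rational
number such that $c(P-P)\cap M=\{0\}$. Then, for every prime divisor $E$ over
$T$,
\[
\ord_Ef\ \leq\ \min_{m\in P}\la m,u_E\ra+\frac{a(E)}{c}.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} I first show that $(T,c\ddiv f)$ is log canonical. By compactness
there is $c'>c$ with $c'(P-P)\cap M=\{0\}$. Reduce $f$ to a finite field
$\kappa$ of characteristic $p>1/(c'-c)$, in such a way that $f$ remains nonzero.
Let $q$ be a positive power of $p$, and let $k=\lceil c(q-1)\rceil\leq c'q$.

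If two exponents $m,m'$ of $f^k$ are congruent modulo $qM$, then
\[
(m-m')/q\ \in\ \tfrac kq(P-P)\cap M=\{0\}.
\]
Thus $f^k$ is a combination, with nonzero constant coefficients, of distinct
members of a monomial basis of $\kappa[M]$ over $\kappa[M]^q=\kappa[qM]$. The
$\kappa[M]^q$-linear map $\kappa[M]^q\to\kappa[M]$ that sends $1$ to $f^k$
therefore splits. As this holds for all $q$, the reduction of $(T,c\ddiv f)$ is
$F$-pure. So $(T,c\ddiv f)$ is log canonical.

\emph{Step 2.} Let $Z$ be a nonsingular complete toric variety, with boundary
$\partial$, such that the function $u\mapsto\min_P\la\cdot,u\ra$ is given by a
vertex $m_\sigma$ of $P$ on each cone $\sigma$ of the fan. Let $B$ be the
closure of $\ddiv f$ in $Z$. On the chart $U_\sigma$ it has equation
$x^{-m_\sigma}f$. The restriction of this equation to the closed orbit
$O_\sigma\subset U_\sigma$ is a nonzero Laurent polynomial, whose Newton
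polytope is a translate of a face of $P$. By Step 1, $(O_\sigma,cB|_{O_\sigma})$
is log canonical. Applying inversion of adjunction once for each ray of
$\sigma$ shows that $(Z,\partial+cB)$ is log canonical near $O_\sigma$.

The orbits cover $Z$, so that $c\ord_EB\leq a(E)$ for all $E$. If the centre of
$E$ meets $U_\sigma$, then $u_E\in\sigma$ and
$\ord_EB=\ord_Ef-\la m_\sigma,u_E\ra$. This is the required inequality.
\end{proof}

\subsection{Euclidean lattices}
For a Euclidean lattice $L$, denote by $L^*$ its dual and by $\min L$ the least
\emph{squared} length of a nonzero vector.

\begin{lem}\label{lem:rank}
If $A\in\End(L)$ has rank $s>0$, its operator norm satisfies
\[
\|A\|^2\geq\frac{\min L\cdot\min L^*}{s^2}.
\]
\end{lem}

\begin{proof}
By Minkowski's theorem, a lattice $L'$ of rank $s$ has covolume at least
$(\min L'/s)^{s/2}$. Identify $L/\ker A$ with the orthogonal projection of $L$
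to $(\ker A)^\perp$. Its dual is a sublattice of $L^*$, and $A$ maps it
isomorphically onto the sublattice $A(L)$ of $L$. The product of the $s$ nonzero
singular values of $A$ is therefore the product of the covolumes of $A(L)$ and
of $(L/\ker A)^*$. This is at least $(\min L\cdot\min L^*)^{s/2}/s^s$.
\end{proof}

\section{Mori fibre spaces birational to $T/W$}\label{models}

In this section $(M,W)$ is wide, and $K=\C(T)^W$.

\subsection{Adjoint divisors}

\begin{nt}\label{nt}
Let $V_0\subset K$ be a $\C$-subspace with $2\leq\dim V_0<\infty$. On each
normal projective model $Z$ of $K$, it defines a mobile linear system
\[
\cH_Z\sim-\sum_{F\subset Z}\ord_F(V_0)\,F,
\]
where $\ord_F(V_0)$ is the least order of a nonzero element of $V_0$.

Choose $\varphi\in\C(T)^\times$ such that $V=\varphi V_0$ lies in $\C[M]$ and
its elements have no common factor. Let $P$ be the Newton polytope of a general
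element of $V$, and $b\in M_\Q$ the barycentre of its vertices. For $w\in W$,
the space $wV=(w\varphi/\varphi)V$ also lies in $\C[M]$ and has no common
factor. Hence $w\varphi/\varphi$ is a constant multiple of a character
$x^{m_w}$. It follows that $wP=P+m_w$ and $wb=b+m_w$. In particular,
$\psi=\varphi^kx^{-kb}$ belongs to $K$ for sufficiently divisible $k>0$.

The rational polytope $P_0=P-b$ is $W$-invariant, and it is not a point. It is
therefore centrally symmetric and, by irreducibility, of full dimension. Thus
$h(u)=\max_{m\in P_0}\la m,u\ra$ is a $W$-invariant norm on $N_\R$. Set
\[
\mu=\min_{u\in N\smallsetminus\{0\}}h(u)\in\Q_{>0},\qquad
S=\{u\in N\mid h(u)=\mu\}.
\]
The set $S$ is finite and $W$-invariant, and consists of primitive vectors. Let
$\mathcal D$ be the set that consists of the prime divisors on $T/W$ and of the
$F_u$ for $u\in S$.
\end{nt}

\begin{pro}\label{pro:adjoint}
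Let $Z$ be a nonsingular projective model of $K$ on which all members of
$\mathcal D$ appear as divisors.
\begin{enumerate}
\item[1.] There is an effective $\Q$-divisor $R\sim_\Q K_Z+\frac1\mu\cH_Z$ whose
components are precisely the prime divisors of $Z$ that are not in $\mathcal D$.
\item[2.] For rational $t<1/\mu$, the divisor $K_Z+t\cH_Z$ is not $\Q$-linearly
equivalent to an effective divisor.
\end{enumerate}
\end{pro}

\begin{proof}
Let $F$ be a prime divisor over $T/W$, and let $E$ lie above $F$ with
ramification index $e$. Define
\[
\theta(F)=\frac1\mu\Bigl(\ord_F(V_0)+\frac1k\ord_F\psi\Bigr)
=\frac{\ord_E(V)-\la b,u_E\ra}{e\mu}.
\]
Taking $K_Z=\ddiv\Omega$ gives
\begin{equation}\label{eq:adjoint}
K_Z+t\cH_Z\ \sim_\Q\ \sum_{F\subset Z}\bigl(a(F)-1-t\mu\,\theta(F)\bigr)F .
\end{equation}

Let $c=9/(4\mu)$ and fix $v\in S$. A lattice point $m$ of $c(P-P)=2cP_0$
satisfies $|\la wm,v\ra|\leq 2c\mu=9/2$ for all $w\in W$, so that $m=0$ by
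Definition~\ref{dfn:wide}(iii). Apply Lemma~\ref{lem:mult} to a general element
of $V$. Together with \eqref{eq:hurwitz}, it gives
\begin{equation}\label{eq:theta}
\theta(F)\ \leq\ -\frac{h(u_E)}{e\mu}+\frac49\,a(F).
\end{equation}

For (1), I show that $\theta(F)\leq a(F)-1$, with equality if and only if
$F\in\mathcal D$. By Lemma~\ref{lem:inertia}, $e=1$ whenever $a(F)\leq1$. There
are four cases.
\begin{itemize}
\item If $a(F)=0$, then $E$ is toric and $\theta(F)=-h(u_E)/\mu\leq-1$. Equality
holds precisely when $u_E\in S$.
\item If $a(F)=1$ and $u_E=0$, then $E$ is a divisor on $T$ by (D3). As $V$ has
no common factor, $\theta(F)=0$. All prime divisors on $T/W$ arise in this way.
\item If $a(F)=1$ and $u_E\neq0$, then $\theta(F)\leq-1+\frac49<0$ by
\eqref{eq:theta}.
\item If $a(F)\geq2$, then $\theta(F)\leq\frac49a(F)<a(F)-1$ by
\eqref{eq:theta}.
\end{itemize}
So the right hand side of \eqref{eq:adjoint} for $t=1/\mu$ is the required
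divisor $R$.

For (2), assume that there are $s\in K^\times$ and $n>0$ such that adding
$\frac1n\ddiv s$ to the right hand side of \eqref{eq:adjoint} makes it
effective. The divisors on $T/W$ have coefficient $0$ in \eqref{eq:adjoint},
so that $s\in\C[M]^W$. The divisor $F_v$ has coefficient $t\mu-1<0$, so that
$\la m,v\ra>0$ for every exponent $m$ of $s$. This is impossible, because the
set of exponents is stable under $-1\in W$.
\end{proof}

\subsection{Birational maps}

\begin{pro}\label{pro:mfs}
Let $X\to B$ be a Mori fibre space, with an identification $\C(X)=K$. Then $B$
is a point, and $|-K_X|$ has a unique member $\partial$. The open set
$X\smallsetminus\partial$ is affine, and its coordinate ring is the subring
$\C[M]^W$ of $K$. Up to isomorphism there are finitely many possibilities for
$X$.
\end{pro}

\begin{proof}
If $\dim B>0$, let $\cH_X$ be the pullback of a very ample linear system on $B$.
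By Proposition~\ref{pro:adjoint}(1), applied on a high enough resolution of $X$,
the divisor $K_X+\frac1\mu\cH_X$ is $\Q$-linearly equivalent to an effective
divisor. But its restriction to a general fibre is anti-ample. So $B$ is a
point.

Now let $\cH_X=|-\lambda K_X|$ be very ample, and use Notation~\ref{nt}. Let
$\pi\colon Z\to X$ be a projective resolution on which all members of
$\mathcal D$ appear. The divisor
\[
K_{Z/X}=K_Z-\pi^*K_X\sim_\Q K_Z+\tfrac1\lambda\cH_Z
\]
is effective, so that $\lambda\leq\mu$ by Proposition~\ref{pro:adjoint}(2). On
the other hand, $\pi_*R\sim_\Q(\lambda/\mu-1)(-K_X)$ is effective. Hence
$\lambda=\mu$ and $\pi_*R=0$. The divisor $R-K_{Z/X}$ is then $\pi$-exceptional
and $\Q$-linearly trivial, so that $R=K_{Z/X}$.

Since $X$ is terminal, the components of $K_{Z/X}$ are exactly the
$\pi$-exceptional divisors. By Proposition~\ref{pro:adjoint}(1), the set of
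prime divisors of $X$ is therefore $\mathcal D$. In particular,
$\ddiv\Omega=-\partial$ on $X$, where $\partial$ is the reduced sum of the $F_u$
for $u\in S$.

Let $Q\subset N_\R$ be the convex hull of $S$, and let
\[
Q^\circ=\{m\in M_\R\mid\la m,u\ra\geq-1\text{ for all }u\in S\}.
\]
By irreducibility, both are polytopes that contain $0$ in their interior. The
description of the prime divisors of $X$ shows that $H^0(X,n\partial)$ is the
space of $W$-invariant Laurent polynomials with exponents in $nQ^\circ$. As
$S=-S$, Definition~\ref{dfn:wide}(iii) gives $Q^\circ\cap M=\{0\}$. So
$\partial$ is the only member of $|-K_X|$. It is ample, and its complement is
the spectrum of $\bigcup_nH^0(X,n\partial)=\C[M]^W$.

Last, $X=\Proj\bigoplus_nH^0(X,n\partial)$ depends only on $Q$ and on the
subgroup $W$ of the finite group of lattice symmetries of $Q$. Interior points
of $Q$ satisfy $h<\mu$, so that $0$ is the only interior lattice point of $Q$.
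Up to $\GL(N)$, there are finitely many lattice polytopes with this property
\cite{LZ91}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The variety $T/W$ is unirational, so it is birational to a Mori fibre space $X$
by \cite{BCHM10}. The assertions on Mori fibre spaces are in
Proposition~\ref{pro:mfs}. That proposition applies to every identification of
$\C(X)$ with $K$, and each of them sends $\cO(X\smallsetminus\partial)$ onto
$\C[M]^W$. Hence every $\C$-automorphism of $K$ preserves $\C[M]^W$, that is,
$\Bir(T/W)=\Aut(T/W)$.

Let $T^\circ\subset T$ be the open set on which $W$ acts freely. By
Definition~\ref{dfn:wide}(ii), its complement has codimension at least $4$. So
$T^\circ/W$ is the smooth locus of $T/W$, and its fundamental group is
$N\rtimes W$. The subgroup $N$ consists of the elements with finite conjugacy
class, and is therefore characteristic. Thus every automorphism of $T/W$ lifts
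to the finite cover $T^\circ$, and extends to $T$ by normality. The lift
normalises $W$.

The automorphism group of the variety $T$ is $T\rtimes\GL(M)$, and the
normaliser of $W$ in it is $T^W\rtimes\mathcal N(W)$. The group $T^W$ is finite
because $-1\in W$.
\end{proof}

\begin{cor}\label{cor:comm}
If $(M,W)$ is wide, then $\Bir(T/W)$ is commensurable with $\End_W(M)^\times$.
\end{cor}

\begin{proof}
The group $\End_W(M)^\times$ is the centraliser of $W$ in $\GL(M)$, and it has
finite index in $\mathcal N(W)$. Its congruence subgroup of level $3$ is torsion
free, so it embeds in $(T^W\rtimes\mathcal N(W))/W$ with finite index.
\end{proof}

\section{Wide lattices and arithmetic groups}\label{lattices}

\subsection{Elliptic quotients of plane curves}\label{plane}
The following proof adapts an argument of Smith and Vogt \cite{SV22}. Their work
builds on the study of abelian varieties of effective divisors on plane curves
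in \cite{DK94}, and on Lazarsfeld's vector bundle method \cite{La97}. I give the
details because the result is needed in positive characteristic.

\begin{pro}\label{pro:plane}
Let $C\subset\PP^2$ be a nonsingular curve of degree $n$ over an algebraically
closed field. A nonconstant morphism $f$ from $C$ to an elliptic curve $E$ has
degree at least $n^2/9$.
\end{pro}

\begin{proof}
Let $A\subset\Pic^0(C)$ be the elliptic curve $f^*\Pic^0(E)$. Call a line bundle
$\mathcal L$ on $C$ \emph{good} if $H^0(\mathcal L\otimes\alpha)\neq0$ for all
$\alpha\in A$. By semicontinuity, it is enough to check this for infinitely many
$\alpha$. The pullback of a line bundle of degree $1$ on $E$ is good. Let
$\mathcal L$ be good of least degree $e$, so that $1\leq e\leq\deg f$. Assume
that $e<n^2/9$.

\emph{Step 1.} For every $\beta\in A$, the bundle
$\mathcal B=\mathcal L^2\otimes\beta$ is basepoint free. Indeed, let $x$ be a
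base point. For each $\alpha\in A$, multiply nonzero sections of
$\mathcal L\otimes\alpha$ and of $\mathcal L\otimes\beta\otimes\alpha^{-1}$. One
of the two factors vanishes at $x$. So $\mathcal L(-x)$ is good, and this
contradicts the choice of $e$.

\emph{Step 2.} Choose two sections that generate $\mathcal B$, and let $\cF$ be
the kernel of $\cO_{\PP^2}^{\oplus2}\to\mathcal B$. It is a vector bundle of
rank $2$ with $c_1=-n$ and $c_2=2e$, so that $c_1^2>4c_2$.

Such a bundle is not slope semistable, in any characteristic. For if it were,
twist it to a bundle $\mathcal G$ with $c_1\in\{0,-1\}$. Semistability and Serre
duality would give $-c_2(\mathcal G)=\chi(\mathcal G(-1))\leq0$ in the first
case, and $1-c_2(\mathcal G)=\chi(\mathcal G)\leq0$ in the second. Both
contradict $c_1^2>4c_2$.

So the least integer $k$ with $H^0(\cF(k))\neq0$ satisfies $0\leq k<n/2$. A
nonzero section of $\cF(k)$ has isolated zeros, and hence
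\begin{equation}\label{eq:c2}
0\leq c_2(\cF(k))=2e-k(n-k).
\end{equation}
This section is a pair of forms of degree $k<n$, which do not both vanish on
$C$. The kernel of $\cO_C^{\oplus2}\to\mathcal B$ is $\mathcal B^{-1}$, so that
$H^0(\mathcal B^{-1}(k))\neq0$.

\emph{Step 3.} One value of $k$ occurs for infinitely many $\beta$. For this
value, $\mathcal L^{-2}(k)$ is good, so that $kn-2e\geq e$. By \eqref{eq:c2},
\[
k^2\geq kn-2e\geq e,\qquad\text{and}\qquad k(n-k)\leq2e\leq2k^2 .
\]
Thus $n/3\leq k<n/2$. But then $2e\geq k(n-k)\geq2n^2/9$, a contradiction.
\end{proof}

\subsection{Lattices from Hermitian curves}\label{hermitian}
Let $p\geq5$ be a prime with $p\equiv2\pmod3$. Consider the curves
\[
C\colon x^{p+1}+y^{p+1}+z^{p+1}=0,\qquad E\colon y^2=x^3+1
\]
over $\overline\F_p$. Let $J$ be the Jacobian of $C$; it has dimension
$g=p(p-1)/2$. I recall the following facts.
\begin{enumerate}
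\item[(H1)] The curve $E$ is supersingular, and $\cO=\End(E)$ is a maximal order
in the quaternion algebra $\mathbb B$ over $\Q$ ramified at $p$ and $\infty$.
The Frobenius endomorphism $\pi\in\cO$ has reduced norm $p$, and the dual of
$\cO$ for the reduced trace is $\pi^{-1}\cO$.
\item[(H2)] The curve $C$ is superspecial \cite{Ek87}. Hence $J\simeq E^g$ as an
unpolarised abelian variety, by Deligne's theorem \cite[Theorem 3.5]{Sh79}.
\item[(H3)] The group $G=\PGU_3(p)$ acts on $C$, and its representation on
$H^1(C,\Q_\ell)$ is absolutely irreducible for $\ell\neq p$. This is due to Tate
and Thompson, see \cite{HoM78}.
\end{enumerate}
The lattice in the next proof is one of those studied by Gross in \cite{Gr90}.

\begin{pro}\label{pro:herm}
There are a Euclidean lattice $L$ of rank $2p(p-1)$ and a finite group of
isometries $W_0\subset\SL(L)$, with $-1\in W_0$, such that $W_0$ acts absolutely
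irreducibly on $L_\Q$ and
\[
\frac{\min L\cdot\min L^*}{\rk L}\ \geq\ \frac{2p}{81}.
\]
\end{pro}

\begin{proof}
Let $L=\Hom(J,E)$. By (H2), it is a free left $\cO$-module of rank $g$, and so
has rank $4g=2p(p-1)$ over $\Z$. For $y\in L$, let $y^\dagger\colon E\to J$ be
the dual homomorphism with respect to the principal polarisations. Define
\[
H(x,y)=x\circ y^\dagger\in\cO,\qquad (x,y)=\Trd H(x,y).
\]

\emph{Step 1.} A nonzero $x\in L$ is of the form $f_*$ for a nonconstant
morphism $f\colon C\to E$, and $H(x,x)=f_*f^*=\deg f$. So $(\cdot,\cdot)$ is
positive definite, and Proposition~\ref{pro:plane} gives
\[
\min L\geq\tfrac29(p+1)^2 .
\]
By (H2), composition is a perfect pairing $\Hom(J,E)\times\Hom(E,J)\to\cO$.
Hence an element $x\in L_\Q$ lies in $L$ if and only if $H(x,L)\subset\cO$. For
any $x\in L_\Q$, the set $H(x,L)$ is a right $\cO$-module. By (H1), $x$ lies in
$L^*$ if and only if $H(x,L)\subset\pi^{-1}\cO$, that is, if and only if
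$\pi x\in L$. Since $(\pi x,\pi x)=p\,(x,x)$, it follows that
$\min L^*=\frac1p\min L$. Therefore
\[
\frac{\min L\cdot\min L^*}{\rk L}\ \geq\
\frac{4(p+1)^4}{81\,p\cdot2p(p-1)}\ \geq\ \frac{2p}{81}.
\]

\emph{Step 2.} Let $\omega\in\cO$ be the automorphism of order $3$ of $E$ that
multiplies the first coordinate by a cube root of unity. As $C$ and $E$ are
defined over $\F_p$, the Frobenius automorphism of $\overline\F_p$ induces an
automorphism $\tau$ of $L$. Since $p\equiv2\pmod3$, it satisfies
$\tau\omega\tau^{-1}=\omega^{-1}$. The group $G$ acts on $L$ through $J$, and
commutes with $\cO$. Let $W_0\subset\GL(L)$ be generated by $-1$, $\omega$,
$\tau$ and the image of $G$. These preserve the degrees of morphisms $C\to E$,
so $W_0$ is a group of isometries, and it is finite.

The element $\omega$ makes $L_\R$ a complex vector space of even dimension $2g$.
Each element of $W_0$ is linear or antilinear, and so preserves the orientation.
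Thus $W_0\subset\SL(L)$.

By (H2) and (H3), $L\otimes\Q_\ell=\Hom(V_\ell J,V_\ell E)$ is the sum of two
copies of an absolutely irreducible representation of $G$. So $\End_G(L_\Q)$ has
dimension $4$, and it equals $\mathbb B$. The elements of $\mathbb B$ that
commute with $\omega$ form $\Q(\omega)$, and those that also commute with $\tau$
form $\Q$. Hence $\End_{W_0}(L_\Q)=\Q$, which is absolute irreducibility.
\end{proof}

\subsection{General case}

\begin{pro}\label{pro:wide}
For every Schur division algebra $D$, there is a wide pair $(M,W)$ with
$\End_W(M_\Q)\simeq D$.
\end{pro}

\begin{proof}
Choose a lattice $M_1$ of rank $r$ and a finite group $W_1\subset\GL(M_1)$ with
$\End_{W_1}(M_{1,\Q})\simeq D$. Fix a $W_1$-invariant Euclidean structure and a
basis $e_1,\dots,e_r$ of $M_1$. Let $(L,W_0)$ be as in
Proposition~\ref{pro:herm}. Set $M=L\otimes M_1$, and let $W$ be the image of
$W_0\times W_1$ in $\GL(M)$. I show that $(M,W)$ is wide when $p$ is large.

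The group $W$ contains $-1$. It lies in $\SL(M)$, because $W_0\subset\SL(L)$ and
$L$ has even rank. Since $W_0$ is absolutely irreducible,
$\End_W(M_\Q)\simeq D$. This is a division algebra, so (i) holds.

For (ii), there is a constant $\varepsilon>0$, which depends only on $M_1$, such
that $\min M\geq\varepsilon\min L$ and $\min M^*\geq\varepsilon\min L^*$. An
element $w\in W$ is an isometry, so that $\|w-1\|\leq2$. If $0<\rk(w-1)\leq3$,
Lemma~\ref{lem:rank} gives $\varepsilon^2\min L\cdot\min L^*\leq36$. This fails
for large $p$.

For (iii), let $m\in M$ and $u\in N=L^*\otimes M_1^*$ be nonzero. By (i), after
replacing $m$ with a $W$-translate, we may assume that $\la m,u\ra\neq0$. Write
$m=\sum m_i\otimes e_i$ and $u=\sum u_i\otimes e_i^*$, and define
$A\in\End(L)$ by
\[
A(x)=\sum_{i=1}^r(x,u_i)\,m_i .
\]
Then $\rk A\leq r$, and $\la wm,u\ra=\tr(wA)$ for all $w\in W_0$. In particular,
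$A\neq0$. Schur orthogonality and Lemma~\ref{lem:rank} give
\[
\frac1{|W_0|}\sum_{w\in W_0}\la wm,u\ra^2=\frac{\tr(AA^{t})}{\rk L}
\ \geq\ \frac{\min L\cdot\min L^*}{r^2\rk L}\ \geq\ \frac{2p}{81r^2}.
\]
For large $p$, the right hand side exceeds $16$, independently of $m$ and $u$.
So one of the integers $|\la wm,u\ra|$ is at least $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\Lambda\otimes\Q$, and let $(M,W)$ be as in Proposition~\ref{pro:wide}.
Let $X$ be a Mori fibre space birational to the unirational variety $T/W$. By
Theorem~\ref{thm:rigid}, $X$ is a birationally solid Fano variety of finite
pliability. By Corollary~\ref{cor:comm}, $\Bir(X)$ is commensurable with the
unit group of the order $\End_W(M)$ of $D$. The unit groups of any two orders of
$D$ are commensurable.
\end{proof}

The following examples prove Corollary~\ref{cor:main}.

\begin{exa}\label{exa:groups}
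If a matrix algebra over a division algebra $D$ is spanned over $\Q$ by a finite
group of units, then $D$ is a Schur division algebra (the opposite algebra has
the same property). If the centre of $D$ is $\Q$ or an imaginary quadratic
field, the elements of reduced norm $1$ have finite index in $\Lambda^\times$,
and they form a cocompact lattice in $\SL_1(D\otimes_\Q\R)$ \cite{BHC62}. Write
$\zeta_n$ for a primitive $n$-th root of unity.
\begin{enumerate}
\item[1.] Let $k=\Q(\zeta_3)$, and let $\sigma$ generate the Galois group of the
extension $k(\zeta_7)/k$, of degree $6$. Consider the cyclic algebra
\[
\mathcal A=\bigoplus_{i=0}^5k(\zeta_7)\,j^i,\qquad j^6=\zeta_3,\qquad
jxj^{-1}=\sigma(x).
\]
It is spanned by the finite group $\la\zeta_7,j\ra$, and its Brauer class is
killed by $3$. At a prime of $k$ above $7$, the extension is totally ramified
with residue field $\F_7$, so units that are local norms have residue $1$. Thus
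$\zeta_3$ is not a norm, and $\mathcal A\simeq M_2(D)$ for a division algebra
$D$ of degree $3$ over $k$. Then $\Lambda^\times$ is commensurable with a
cocompact lattice in $\SL_3(\C)$. Such a lattice is infinite and has property
(T), which is a commensurability invariant \cite[Chapter 1]{BHV08}.

\item[2.] The quaternion algebra $(-1,-1)_\Q$ is spanned by the quaternion group
of order $8$, and $M_3(\Q(\sqrt{-7}))$ is spanned by $\Z/7\rtimes\Z/3$. Since
$2$ splits in $\Q(\sqrt{-7})$, the algebra $D=(-1,-1)_\Q\otimes\Q(\sqrt{-7})$ is
a Schur division algebra. Then $\Lambda^\times$ is commensurable with a torsion
free cocompact lattice in $\SL_2(\C)$.

\item[3.] The algebra $(-1,-3)_\Q$ is spanned by the binary dihedral group of
order $12$, and $(-1,-1)_\Q\otimes(-1,-3)_\Q\simeq M_2(D)$ for $D=(-1,3)_\Q$.
This division algebra is ramified at $2$ and $3$ only, so $\Lambda^\times$ is
commensurable with a torsion free cocompact lattice in $\SL_2(\R)$.

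\item[4.] Let $\ell\equiv1\pmod{2r+2}$ be a prime, and let
$\Gamma\subset\F_\ell^\times$ be the subgroup of index $r+1$. The field
$D=\Q(\zeta_\ell)^\Gamma$ is totally real of degree $r+1$. It is the
endomorphism algebra of the representation $\Q(\zeta_\ell)$ of
$\F_\ell\rtimes\Gamma$. By Dirichlet's unit theorem, $\Lambda^\times$ is
commensurable with $\Z^r$.
\end{enumerate}
\end{exa}

\begin{rem}\label{rem:reducible}
One cannot obtain $\GL_n(\Lambda)$ by replacing $M$ with $M^{\oplus n}$. For
$u\in N$ and $f\in\C(T)^\times$, the rational map
\[
\gamma\colon T\dashrightarrow T,\qquad
\gamma(t)=\prod_{w\in W}(wu)\bigl(f(w^{-1}t)\bigr),
\]
is $W$-equivariant. The maps $(t,t')\mapsto(t,\gamma(t)t')$ therefore descend to
$(T\times T)/W$, and they form an uncountable family of birational self-maps.
The irreducibility in Definition~\ref{dfn:wide} is thus essential.
\end{rem}

\end{document}
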